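\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\ha}{\mathbf{A}}
\newcommand{\lu}{\lambda_u}
\newcommand{\lcn}{\lambda_{c^r_n}}
\newcommand{\ls}{|L|}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Sections of determinant line bundles on moduli spaces of pure sheaves on rational surfaces in every rank and genus}
\author{Claude}
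\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract:}
Let $L$ be a line bundle on a rational surface $X$ such that $L.K<0$ and the non-integral curves have codimension at least two in $\ls$. Yuan bounded the number of sections of the determinant line bundles $\lcn$ on the moduli space of one-dimensional sheaves of class $(0,L,0)$ when $r=1$ or when the genus of $L$ is one or two. We prove that these bounds are attained and that strange duality holds in all these cases. For arbitrary positive genus, we treat surfaces with a smooth anticanonical curve and blow-ups of the plane at any number of very general points. On these surfaces, for every rank and every second Chern class, the strange duality map is injective, and it is an isomorphism if $L.K\leq-2$.
\end{flushleft}

\section{Introduction.}
Let $X$ be a smooth simply connected complex projective surface with canonical class $K$, and let $L$ be an effective line bundle. Write $l=\dim\ls$, and let $g_L$ be the arithmetic genus of the curves in $\ls$. The classes $u=(0,L,\chi=0)$ and $c^r_n=r[\mo_X]-n[\mo_{pt}]$ are orthogonal, so each gives a determinant line bundle on the moduli space of semistable sheaves of the other. The divisor of pairs $(E,F)$ with $H^0(E\otimes F)\neq0$ defines a map
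\begin{equation}\label{full}
H^0(M(c^r_n),\lu)^\vee\longrightarrow H^0(M(u),\lcn).
\end{equation}
Le Potier's strange duality conjecture predicts that it is an isomorphism.

Yuan \cite{Y1} estimated the target under the following assumptions.

\smallskip
$(\ha'_1)$ $L.K<0$.

$(\ha'_2)$ $\dim|L'|+\dim|L''|\leq l-2$ whenever $L=L'+L''$ with $L',L''$ effective and nonzero.
\smallskip

\noindent We assume $g_L\geq1$ throughout. Then $X$ is rational and $L$ is ample (Section 2), and we use $L$ as the polarization. The estimates of \cite{Y1} come from a general pencil in $\ls$, so they concern sections over the open set $M^{IC}\subset M(u)$ of sheaves with integral support. We also work over this open set (see Remark \ref{whole}), and we write
\[SD:H^0(M(c^r_n),\lu)^\vee\longrightarrow H^0(M^{IC},\lcn)\]
for the map induced by (\ref{full}).

For $r=1$, Theorem 1.1 of \cite{Y1} bounds the dimension of the target by that of the source. For $g_L=1,2$, Theorems 1.2 and 1.3 of \cite{Y1} bound it by $y^r_{n,g_L}$, assuming $l\geq3$ if $g_L=2$. Here
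\[\sum_ny^r_{n,1}t^n=\frac{1+\sum_{i=2}^rt^i}{(1-t)^{l+1}},\qquad
\sum_ny^r_{n,2}t^n=\frac{1+\sum_{i=2}^r\big((i+1)t^i+(i-2)t^{i+1}\big)}{(1-t)^{l+1}}.\]
(The first denominator is printed in \cite{Y1} as $(1-t)^2$. The proof there gives the one above.)

Other results on (\ref{full}) mostly concern $\mathbb{P}^2$ and Hirzebruch surfaces. Rank two and $g_L\leq3$ was studied by Danila \cite{Dan}, Abe \cite{Abe}, G\"ottsche and Yuan \cite{GY}, and Yuan \cite{Y4}. The case $r=n=2$ is studied in \cite{Y3}. For $X=\mathbb{P}^2$ and $L=\mo(d)$, Yuan \cite{Y5} proved that (\ref{full}) is always injective, and that it is bijective if $n\leq r+1$ or $d\leq3$.

Our first theorem has no bound on the rank, the genus or the Picard number, and it does not require $n$ to be large.

\begin{thm}\label{thmone}
Let $L$ satisfy $(\ha'_1)$ and $(\ha'_2)$, with $g_L\geq1$. Assume one of the following:
\begin{enumerate}
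\item[(a)] $|-K|$ contains a smooth curve;
\item[(b)] $X$ is the blow-up of $\mathbb{P}^2$ at any number of very general points.
\end{enumerate}
Then $SD$ is injective for all $n\geq r\geq1$. If $L.K\leq-2$, it is an isomorphism for all $n\geq r\geq1$.
\end{thm}

The condition $L.K\leq-2$ means $l\geq g_L+1$. In genus two it is the condition $l\geq3$ of \cite{Y1}. In the genera treated in \cite{Y1} we need neither this condition nor any assumption on the surface.

\begin{thm}\label{thmtwo}
Let $X$ be any smooth simply connected projective surface, and let $L$ satisfy $(\ha'_1)$ and $(\ha'_2)$, with $g_L=1$ or $2$. Then
\[h^0(M^{IC},\lcn)=y^r_{n,g_L}\qquad\text{for all }r\geq1,\ n\geq0,\]
and $SD$ is an isomorphism for all $n\geq r\geq1$.
\end{thm}

\begin{rem}\label{whole}
When $SD$ is an isomorphism, every section over $M^{IC}$ extends to $M(u)$, because $SD$ factors through (\ref{full}). So $M^{IC}$ may then be replaced by its closure in $M(u)$. If $-K$ is nef, it may be replaced by the whole of $M(u)$, by Lemma \ref{depth}.
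\end{rem}

\begin{rem}
Every rational surface is a specialization of $\mathbb{P}^1\times\mathbb{P}^1$ or of a surface as in (b). Thus Theorem \ref{thmone} covers the very general deformation of every pair $(X,L)$ of positive genus considered in \cite{Y1}. For $g_L\geq3$ and $r\geq2$ we do not settle the surfaces outside (a) and (b), or surjectivity when $L.K=-1$.
\end{rem}

The main idea is to treat all $n$ together. A point $p\in X$ gives a linear form $x_p$ on $\ls$, which acts on both sides of $SD$ and raises $n$ by one. In Section 3 we show that dividing by $x_p$ amounts to blowing up $p$. This is the counterpart in positive rank of the construction in \cite[Section 4]{Y1}. In rank two, induction on $n$ through non-locally free sheaves was used in \cite{Abe,GY}.

Now let $p$ lie on an anticanonical curve. In Section 4 we show that the kernel and cokernel of $SD$ are $x_p$-torsion, by taking a trace along a family of Quot-type schemes of virtual dimension zero. The use of finite Quot schemes for strange duality is due to Belkale \cite{Bel} and Marian and Oprea \cite{MO}, and on rational surfaces to \cite{BGJ,GL}. In Section 5 we show that the source of $SD$ has no $x_p$-torsion when $L.K=-1$. For this we realize a stratum of an Uhlenbeck space as a log canonical centre and apply the extension theorem of Ambro and Fujino \cite{Amb,Fuj}. Theorem \ref{thmone} is proved in Section 6 and Theorem \ref{thmtwo} in Section 7.

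\section{Notations and preliminaries.}
Condition $(\ha'_2)$ says that the complement of the set $\ls^{IC}$ of integral curves has codimension at least two. Since $L^2=2g_L-2-L.K>0$, the class $L$ is nef and big. As $L.K<0$, the surface is rational. A curve $\Gamma$ with $L.\Gamma=0$ would be disjoint from an integral member of $\ls$, so that $\dim|L-\Gamma|\geq l-1$, against $(\ha'_2)$. Hence $L$ is ample.

We call $(X,L)$ \emph{admissible} if $X$ is rational, $L$ is ample, $L.K<0$, $g_L\geq1$ and $\ls^{IC}\neq\emptyset$. Up to the end of Section 5 we assume this in place of $(\ha'_1)$ and $(\ha'_2)$. Then $l=\chi(L)-1=L^2+1-g_L$, and $M^{IC}$ is smooth and irreducible. As in \cite{Y1}, $\pi:M(u)\to\ls$ is the support map and $\lcn=\Theta^r\otimes\pi^*\mo(n)$. We write $f_F$ for an equation of the Fitting support of a pure one-dimensional sheaf $F$.

Let $\mk$ be a perfect complex of rank zero and Tor-amplitude $[0,1]$. The determinant of its differential is a section $\theta(\mk)$ of $(\det\mk)^{-1}$. It is multiplicative in exact triangles of such complexes, and
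\begin{equation}\label{zero}
\theta(\mk)=0\ \text{ if some map }\mo\to\mk\text{ is nonzero on every fibre.}
\end{equation}
Both facts also hold over a derived base. Indeed the stack of exact triangles of complexes of amplitude $[0,1]$ is smooth, so it suffices to check them for block triangular matrices.

If $E$ is torsion free and $F$ is pure of dimension one, then $E\otimes^LF$ is a sheaf, and its cohomology complex $H^\bullet(E\otimes F)$ has amplitude $[0,1]$. When $\chi(E\otimes F)=0$ we write $\theta(E,F)$ for the resulting section. We write $\theta_F$ or $\theta_E$ when one variable is fixed.

Fix $r$. For $H$ ample with $H.K<0$, let $\mm_n^H$ be the stack of torsion free $\mu_H$-semistable sheaves of class $c^r_n$. It is smooth of dimension $2rn-r^2$. For $n\geq0$ put $\mm_n=\mm^L_n$ and
\[A^n=H^0(\mm_n,\lu),\qquad N^n=(A^n)^\vee,\qquad B^n=H^0(M^{IC},\lcn).\]
Define $SD:N^n\to B^n$ by $SD(\xi)(F)=\xi(\theta_F)$. It is injective exactly when the $\theta_F$ with $F\in M^{IC}$ span $A^n$. The span does not change if $F$ is restricted to a dense open subset.

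\begin{lemma}\label{stack}
$(1)$ Let $H_0$ be a nef and big rational class with $H_0.K<0$, and let $H_t=H_0+tH$ with $t>0$ small. The sheaves in $\mm_n^{H_t}$ are $\mu_{H_0}$-semistable, and the other $\mu_{H_0}$-semistable sheaves have codimension at least two. In particular any two of the stacks $\mm^H_n$ agree outside codimension two.

$(2)$ $\mm_n$ is irreducible.

$(3)$ The sheaves which are not $\mu$-stable have codimension at least $\min(2,n-r+1)$ in $\mm_n$.

$(4)$ The sheaves which are not locally free at a given point have codimension at least $r+1$ in $\mm^H_n$.
\end{lemma}
\begin{proof}
Consider sequences $0\to E_1\to E\to E_2\to0$ of torsion free $\mu_{H_0}$-semistable sheaves of degree zero. Let $r_i$ be the rank of $E_i$ and $\alpha=c_1(E_1)$. All $\Ext^2(E_i,E_j)$ vanish, so the sheaves $E$ obtained in this way have codimension at least $-\chi(E_1,E_2)$. By Riemann--Roch,
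\begin{equation}\label{rr}
\chi(E_1,E_2)=r_2\,\chi(E_1,\mo_X)+r_1\,\chi(E_2)-r_1r_2+\alpha^2.
\end{equation}
We have $\chi(E_1,\mo_X)\leq h^0(E_1^\vee)$ and $\chi(E_2)\leq h^0(E_2)$. By the Hodge index theorem, $\alpha^2<0$ unless $\alpha=0$, and the sections of a semistable sheaf of degree zero generate a trivial subsheaf.

(1) Walls are locally finite in the positive cone \cite[4.C]{HL}, so $\mm_n^{H_t}$ is constant for small $t$. This gives the first claim. Let $E$ be $\mu_{H_0}$-semistable and not in this stack. For $t$ small enough, its maximal $H_t$-destabilizing subsheaf $E_1$ has $\alpha.H_0=0<\alpha.H_t$. Then $h^0(E_1^\vee)=0$. Also $h^0(E_2)<r_2$, since $-\alpha$ is not effective. So (\ref{rr}) is at most $-r_1+\alpha^2\leq-2$. For the last claim, join two polarizations by a segment.

(2) For suitable $H$ the stack $\mm^H_n$ is open in the irreducible stack of prioritary sheaves \cite{HiL,Wal}. Now use (1).

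(3) Take $H_0=L$ and $E_2$ $\mu$-stable. If $E_2=\mo_X$, then (\ref{rr}) equals $r-1-n$. Otherwise $\chi(E_2)\leq0$. If $\alpha\neq0$, then $h^0(E_1^\vee)<r_1$ and (\ref{rr}) is at most $-2$. If $\alpha=0$, it equals $-r_2c_2(E_1)-r_1(c_2(E_2)-r_2)\leq r_2-n$.

(4) The scheme of quotients of $\mo_X^r$ of length $j$ supported at a given point has dimension $rj-1$ \cite{EL}. The corresponding stratum has codimension $rj+1$.
\end{proof}

For $E\in\mm_n$, let $\gr E$ be the sum of the torsion free factors of a $\mu$-Jordan--H\"older filtration. Put $E_\circ=(\gr E)^{\vee\vee}$, and let $z(E)$ be the zero-cycle of $E_\circ/\gr E$. A power of $\lu$ defines the morphism from $M(c^r_n)$ to the Uhlenbeck space. Two sheaves have the same image if and only if they have the same $E_\circ$ and $z(E)$ \cite[Theorem 8.2.11]{HL}.

\begin{lemma}\label{uhl}
$(1)$ Let $E\in\mm_n$ and $a\gg0$. There are pure sheaves $F_1,F_2$ of classes $au$ and $(a+1)u$, with supports disjoint from $z(E)$, such that $H^\bullet(E_\circ\otimes F_i)=0$.

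$(2)$ If $n\geq r$, then $A^n=H^0(M(c^r_n),\lu)$.

$(3)$ If $n<r$ and $r\geq2$, restriction to the sheaves $\mo_X\oplus E'$ embeds $A^n$ in the corresponding space for rank $r-1$.

In particular $A^n$ is finite-dimensional. Likewise $H^0(\mm_n,\mo)=\mathbb{C}$.
\end{lemma}
\begin{proof}
(1) For all large $b$, the bundle $E_\circ$ is semistable on a general curve in $|bL|$ \cite[Theorem 7.1.1]{HL}. On this curve there are bundles $F$ of every large rank with $H^\bullet(E_\circ\otimes F)=0$ \cite{PR}. Take direct sums of two such sheaves whose classes are coprime multiples of $u$.

(2) The Gieseker semistable locus is dense by Lemma \ref{stack}. By (1), some $\lu^a$ is generated on $\mm_n$ by sections $\theta_0,\ldots,\theta_m$. Let $s\in H^0(M(c^r_n),\lu)$. Since $M(c^r_n)$ is proper, $s^a/\theta_i$ is integral over $\mathbb{C}[\theta_0/\theta_i,\ldots,\theta_m/\theta_i]$. Since $\mm_n$ is normal, $s$ is regular on it.

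(3) Here $\chi(E)>0$, so $E$ is an extension of some $\mu$-semistable $E'$ by $\mo_X$ and degenerates to $\mo_X\oplus E'$. The function $s\theta_{F_1}/\theta_{F_2}$ is regular along this degeneration, hence constant. So $s$ vanishes at $E$ if it vanishes at $\mo_X\oplus E'$.

The proofs of (2) and (3) also apply to the trivial line bundle.
\end{proof}

For $r=1$ we have $A^n=S^nH^0(L)$ \cite{EGL}, and $\theta_F$ is a nonzero multiple of $f_F^n$ when $H^0(F)=0$. So $SD$ is injective. It is bijective under $(\ha'_2)$, by \cite[Theorem 1.1]{Y1}. This proves both theorems for $r=1$. From now on $r\geq2$.

\section{Adding a point and blowing it up.}
Consider the reduced stack of pairs $E\subset E'$ with $E'\in\mm_{n-1}$ and $E'/E\simeq\mo_q$ for some $q\in X$. Its map to $\mm_{n-1}\times X$ is proper and surjective, and the fibres are projective spaces. The triangle $\mo_q[-1]\to E\to E'$ gives $\lu|_E=\lu|_{E'}\otimes L|_q$ and
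\begin{equation}\label{hecke}
\theta(E,F)=f_F(q)\,\theta(E',F).
\end{equation}
Such identifications of line bundles are unique up to nonzero constants, which we ignore. Pulling a section back to this stack and descending it gives a map
\[\partial:A^n\to A^{n-1}\otimes H^0(L).\]
Its iterate $\partial^j$ takes values in $A^{n-j}\otimes S^jH^0(L)$.

For $p\in X$, let $\partial_p:A^n\to A^{n-1}$ be $\partial$ followed by evaluation at $p$, where $A^{-1}=0$. Let $x_p:N^{n-1}\to N^n$ be its transpose. We also write $x_p$ for the section $F\mapsto f_F(p)$ of $\pi^*\mo(1)$. By (\ref{hecke}),
\begin{equation}\label{linear}
\partial_p\theta_F=f_F(p)\theta_F,\qquad SD(x_p\xi)=x_pSD(\xi).
\end{equation}

Let $\rho:\tilde X\to X$ be the blow-up of $p$, with exceptional curve $R$, and let $\tilde L=\rho^*L-R$. A tilde marks the objects attached to $(\tilde X,\tilde L)$. As in \cite[Proposition 4.1]{Y1}, $\rho_*$ identifies $\tilde M^{IC}$ with the locus of $F\in M^{IC}$ whose support passes through $p$ and is smooth there.

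\begin{prop}\label{blow}
Suppose that $(\tilde X,\tilde L)$ is admissible. There is an isomorphism from $\tilde A^n$ onto $\ker(\partial_p:A^n\to A^{n-1})$ which takes $\theta_{\tilde F}$ to $\theta_{\rho_*\tilde F}$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the stack of torsion free $\mu_{\rho^*L}$-semistable sheaves $\tilde E$ of class $c^r_n$ which are locally free along $R$, and whose restriction to $R$ is $\mo^r$ or $\mo(1)\oplus\mo^{r-2}\oplus\mo(-1)$. Let $J\subset\mathcal N$ be the locus of the second splitting type.

Take $H=\rho^*L-\epsilon R$ with $\epsilon>0$ small. Then $(\tilde K+R).H<0$, so $\Ext^2(\tilde E,\tilde E(-R))=0$ on $\tilde\mm^H_n$, and restriction to $R$ is a smooth morphism. Together with Lemma \ref{stack}(1) and (4), this shows that $\mathcal N$ and $\tilde\mm_n$ agree outside codimension two. It also shows that $J$ is the reduced divisor of $\theta_{\mo_R(-1)}$. Multiplication by this section therefore identifies $\tilde A^n$ with the space of sections of $\lambda_{\rho^*u}$ on $\mathcal N$ which vanish on $J$.

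On $\mathcal N$ we have $R^1\rho_*\tilde E=0$, so $\rho_*$ defines a morphism $\sigma:\mathcal N\to\mm_n$ with $\sigma^*\lu=\lambda_{\rho^*u}$. It identifies $\mathcal N\setminus J$ with the locus of sheaves which are locally free at $p$. By Lemma \ref{stack}(4), $\sigma^*:A^n\to H^0(\mathcal N,\lambda_{\rho^*u})$ is an isomorphism.

If $\rho_*\tilde E$ is locally free at $p$, then $\rho^*\rho_*\tilde E\to\tilde E$ is an isomorphism, since both sheaves have $c_1=0$. So each sheaf in $\sigma(J)$ is singular at $p$, and hence has colength one at $p$ in some $E'\in\mm_{n-1}$. Conversely, every such subsheaf of an $E'$ which is locally free at $p$ lies in $\sigma(J)$, because
\[\mathcal I_p\oplus\mo^{r-1}=\rho_*\big(\mo(-R)\oplus\mo(R)\oplus\mo^{r-2}\big).\]
Thus $\sigma^*s$ vanishes on $J$ if and only if $\partial_ps=0$. The claim about $\theta_{\tilde F}$ follows from the projection formula on $\mathcal N\setminus J$.
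\end{proof}

\section{A trace formula for large second Chern class.}
For $F$ pure of class $u$ put $F^*=\mathcal Ext^1(F,\mo_X)$. This is a pure sheaf with $\chi(F^*)=-L.K$ and $F^{**}=F$. Moreover
\begin{equation}\label{dual}
\RHom(F^*,E)[1]=H^\bullet(E\otimes F).
\end{equation}
We shall study the sequences $0\to U\to E\to F^*\to0$ with $U$ fixed.

\begin{lemma}\label{family}
There is a constant $b$ such that, for every $n\gg0$, some open substack $\mv$ of the stack of $\mu$-stable bundles of class $c^r_n-[F^*]$ has the following properties.

$(1)$ $H^0(\mv,\mo)=\mathbb C$.

$(2)$ If $U\in\mv$ and $E\supset U$ is torsion free of class $c^r_n$, then $E$ is $\mu$-stable, $E/U$ is pure, and $h^0(E/U)\leq b$.

$(3)$ For general $(E,F)\in\mm_n\times M^{IC}$ we have $\theta(E,F)\neq0$, and there is a surjection $E\to F^*$ with kernel in $\mv$.
\end{lemma}
\begin{proof}
Let $M'$ be the Gieseker moduli space of class $c^r_n-[F^*]$. For $n\gg0$ it is irreducible, and outside a closed subset of codimension at least two its points $U$ satisfy:
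\begin{enumerate}
\item[(i)] $\mu(U_1)<\mu(U)-L^2$ for every nonzero subsheaf $U_1$ of smaller rank;
\item[(ii)] there is no nonzero traceless map $U\to U\otimes K\otimes L$.
\end{enumerate}
See \cite[Theorems 9.1.1 and 9.4.3]{HL} and \cite[Theorem B]{OG}. In the same way a general member of $\mm_n$ satisfies (i). Let $\mv$ be the locally free part of this open set. It is dense, by the count in Lemma \ref{stack}(4).

(1) Consider the Stein factorization of the map from $M'$ to the Uhlenbeck space. It embeds the coarse space of $\mv$ as an open subset of a normal projective variety. The complement has codimension at least two, because the fibres through $\mu$-stable non-locally free sheaves have positive dimension.

(2) For a subsheaf $E_1\subset E$ of smaller rank, (i) gives $\mu(E_1)\leq\mu(E_1\cap U)+L^2<0$. The quotient $E/U$ is pure because $U$ is locally free. If $C\in\ls$ is its support, then $E/U\subset U(C)|_C$. The latter sheaf is filtered by sheaves $U(C')|_\Gamma$, with $0\leq C'\leq C$ and $\Gamma$ an integral component of $C$. So it suffices to bound $\mu_{\max}(\nu^*U)$, where $\nu$ is the normalization of $\Gamma$.

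By (ii), the map $H^1(\mathcal End_0U)\to H^1(\nu^*\mathcal End_0U)$ is surjective. Thus $U\mapsto\nu^*U$ is a smooth map to the stack of bundles with fixed determinant. In that stack the codimension of a Harder--Narasimhan stratum tends to infinity with $\mu_{\max}$. The curves $\Gamma$ form finitely many families of dimension at most $l$. So there is $b'$, independent of $n$ and $\Gamma$, such that the condition $\mu_{\max}(\nu^*U)>b'$ has codimension at least $l+2$. Remove from $\mv$ the closure of the union of these loci. This set has codimension at least two, so (1) still holds.

(3) Consider the triples $(E,F,E\twoheadrightarrow F^*)$ with $\theta(E,F)\neq0$ and $\Ext^1(E,F^*)=0$. They form an open substack of a vector bundle over an open set of pairs $(E,F)$. Taking the kernel is an \'etale map, since its relative tangent complex is (\ref{dual}). If $E$ satisfies (i), the kernel is $\mu$-stable. As $M'$ is irreducible, it suffices to find one triple.

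Fix an integral $C\in\ls$. A nonzero traceless map $\mo_X^r\to\mo_X^r\otimes K\otimes L$ does not preserve a general hyperplane at a general point. So a general subsheaf of $\mo_X^r$ of colength $n\gg0$ satisfies (ii). Its deformations induce all deformations of $\mo_C^r$ with trivial determinant. Hence, for general $\eta\in\Pic^0C$, some $E\in\mm_n$ has $E|_C=\eta\oplus\eta^{-1}\oplus\mo_C^{r-2}$.

Let $F$ be a general line bundle of degree $g_L-1$ on $C$. Then $\theta(E,F)\neq0$. The sheaves $F^*\otimes\eta^{\pm1}$ form a general pair of line bundles of degree $g_L-1-L.K\geq g_L$, so they have sections with no common zero. These two bundles and $F^*$ are nonspecial. This gives a triple.
\end{proof}

The stack of pure sheaves may have excess dimension, so we keep its derived structure \cite{TV}. It is quasi-smooth of virtual dimension $L^2$. Let $\bp$ be the open derived substack of pure sheaves $F$ of class $u$ with $h^0(F^*)\leq b$. We enlarge $b$ so that $\bp$ contains all sheaves with integral support. The bound on $h^0$ bounds the slopes of subsheaves of $F^*$, so $\bp$ is quasi-compact. Note that $\bp$ does not depend on $n$. Put $\mathbf B^n=H^0(\bp,\lcn)$.

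The class of the diagonal of $X$ in K-theory is a sum of exterior products \cite{Orl}. Hence $\theta$ is a section of $\lu\boxtimes\lcn$ on $\mm_n\times\bp$. Its K\"unneth component in $A^n\otimes\mathbf B^n$ gives a lift
\[\mathbf{SD}:N^n\to\mathbf B^n\]
of $SD$, which sends evaluation at $E$ to $\theta_E$. By (\ref{hecke}), it commutes with $x_p$.

\begin{prop}\label{trace}
For $n\gg0$ the map $\mathbf{SD}$ is injective, and $N^n$ and $\mathbf B^n$ have the same image in $B^n$.
\end{prop}
\begin{proof}
Let $\bq$ be the derived stack of injections $U\to E$ with $U\in\mv$ and $E\in\mm_n$. By Lemma \ref{family}(2), setting $F=(E/U)^*$ gives a map $\bq\to\mm_n\times\bp$.

The projection $\varpi:\bq\to\mv$ is proper. Indeed, over a discrete valuation ring, a torsion free sheaf containing $U$ on the generic fibre has a unique flat extension which has torsion free special fibre and agrees with $U$ at the generic point of that fibre. The special fibre lies in $\mm_n$ by Lemma \ref{family}(2). The tangent complex of $\varpi$ is (\ref{dual}). Hence $\det\mathbb L_\varpi$ is the pull-back of $\lu\boxtimes\lcn$, and the Jacobian of $\varpi$ is $\theta$.

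There is a trace map
\[\operatorname{Tr}:H^0(\bq,\det\mathbb L_\varpi)\to H^0(\mv,\mo)=\mathbb C,\]
defined as follows. Represent $\RHom(U,E)$, for $E$ $\mu$-stable, by a complex of vector bundles $\mk^0\to\mk^1$. Then $\bq$ is the derived zero locus of a section of $\mk^1$ on an open subset $Y$ of the complement of the zero section of $\mk^0$. The map $Y\to\mv$ is representable, separated and smooth, of relative dimension $d=\operatorname{rk}\mk^1$. The Koszul complex of $\det\mathbb L_\varpi=(\omega_{Y/\mv}\otimes\det\mk^1)|_\bq$ projects onto its first term $\omega_{Y/\mv}[d]$, and its support is proper over $\mv$. Compose this projection with the trace of the smooth morphism $Y\to\mv$.

The map $\operatorname{Tr}$ commutes with base change, so it can be computed on any derived fibre of $\varpi$. It is additive over connected components of the fibre. A point where $\varpi$ is \'etale contributes the value of the section divided by the Jacobian.

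Define
\[\Phi:A^n\otimes\mathbf B^n\to\mathbb C,\qquad\Phi(s\otimes t)=\operatorname{Tr}(s\boxtimes t).\]
Take a general pair $(E_0,F_0)$ and a sequence $0\to U\to E_0\to F_0^*\to0$ as in Lemma \ref{family}(3). We compute $\Phi$ on the fibre over this $U$. It is the disjoint union of the reduced point $(U\subset E_0)$ and a derived scheme $\bq'$.

On $\bq'$ consider the composite $F^*\to U[1]\to E_0[1]$. By (\ref{dual}) it is a section of $H^\bullet(E_0\otimes F)$. It vanishes at a point $(U\subset E)$ only if $U\to E_0$ extends to $E\to E_0$. Such an extension is injective, hence an isomorphism, and this does not happen on $\bq'$. By (\ref{zero}), $\theta_{E_0}=0$ on $\bq'$. The same argument with $F_0^*\to U[1]\to E[1]$ gives $\theta_{F_0}=0$ on $\bq'$. Therefore
\begin{equation}\label{repr}
\Phi(s\otimes\theta_{E_0})=s(E_0),\qquad\Phi(\theta_{F_0}\otimes t)=t(F_0).
\end{equation}

Evaluations at general points $E_0$ span $N^n$. So the first identity gives $\Phi(s\otimes\mathbf{SD}(\xi))=\xi(s)$ for all $\xi$, and $\mathbf{SD}$ is injective. The second identity says that $SD$ sends the functional $\Phi(\,\cdot\otimes t)$ to $t|_{M^{IC}}$.
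\end{proof}

\begin{lemma}\label{depth}
Let $\Omega\subset\ls$ be an open set such that $K.\Gamma\leq0$ for every integral component $\Gamma$ of every curve in $\Omega$. Let $\bp'$ be an open substack of the derived stack of pure sheaves of class $u$, lying over $\Omega$. Restriction of the sections of a line bundle on $\bp'$ to the part over $\ls^{IC}$ is injective. It is bijective if $\Omega\setminus\ls^{IC}$ has codimension at least two.
\end{lemma}
\begin{proof}
If $\Gamma$ is integral and $K.\Gamma\leq0$, the stack of pure sheaves with Fitting support $m\Gamma$ has dimension at most $p_a(m\Gamma)-1$ \cite[Theorem 4.1]{Y6}. If $C_1$ and $C_2$ have no common component, a pure sheaf with support $C_1+C_2$ is an extension of pure sheaves with supports $C_1$ and $C_2$, and the extension adds $C_1.C_2$ parameters. Hence the fibres of $\bp'$ over $\Omega$ have dimension at most $g_L-1$.

As $l+g_L-1=L^2$ is the virtual dimension, $\bp'$ is a classical local complete intersection stack. In particular it is Cohen--Macaulay. The preimage of $\Omega\setminus\ls^{IC}$ has at least the codimension of that set, and both claims follow.
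\end{proof}

From here to the end of Proposition \ref{anti}, let $D\in|-K|$ be a smooth curve. It is an elliptic curve, since $X$ is rational. The map $H^0(L)\to H^0(L|_D)$ is surjective because $H^1(K+L)=0$. In particular a general point of $D$ is not a base point of $\ls$.

\begin{coro}\label{torsion}
Let $p\in D$ be general and let $n\geq0$.

$(1)$ If $\xi\in N^n$ and $SD(\xi)=0$, then $x_p^k\xi=0$ for $k\gg0$.

$(2)$ Suppose that the non-integral curves not containing $D$ have codimension at least two in $\ls$. If $t\in B^n$, then $x_p^kt\in SD(N^{n+k})$ for $k\gg0$.
\end{coro}
\begin{proof}
A curve which misses $p$ does not contain $D$. So Lemma \ref{depth} applies to $\bp'=\{x_p\neq0\}\subset\bp$. Since $\bp$ is quasi-compact and has bounded structure sheaf,
\[H^0(\bp',\lcn)=\varinjlim\big(\mathbf B^n\xrightarrow{x_p}\mathbf B^{n+1}\xrightarrow{x_p}\cdots\big).\]
In (1), $\mathbf{SD}(\xi)$ vanishes on $\bp'$, so $\mathbf{SD}(x_p^k\xi)=0$ for $k\gg0$. In (2), $t$ defines a section on $\bp'$, so $x_p^kt$ comes from $\mathbf B^{n+k}$ for $k\gg0$. In both cases apply Proposition \ref{trace} in degree $n+k$.
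\end{proof}

\section{Extending sections from a log canonical centre.}
We use the following theorem of Ambro and Fujino \cite[Theorems 2.2 and 9.1]{Fuj}. Let $W$ be a log canonical centre of a projective log canonical pair $(Y,\Delta)$, with its reduced structure. Then $W$ is seminormal. If $\mathcal L$ is a line bundle with $\mathcal L-(K_Y+\Delta)$ ample, then $H^0(Y,\mathcal L)\to H^0(W,\mathcal L)$ is surjective.

Let $\mathcal C$ be the smooth stack of coherent sheaves $G$ of rank $r$ and degree zero on $D$. Let $\mathfrak b\subset\mo_{\mathcal C}$ be the ideal generated by local equations of the sections $\theta(H^\bullet(G\otimes\eta))$, for $\eta\in\Pic^0D$.

\begin{lemma}\label{lc}
The pair $(\mathcal C,\mathfrak b^r)$ is log canonical.
\end{lemma}
\begin{proof}
Let $G_+\subset G$ be the part of the Harder--Narasimhan filtration with positive slopes, torsion included. Put $G_-=G/G_+$ and $d=\deg G_+$. We prove the claim at $G$ by induction on $(d,\operatorname{rk}G_-)$, ordered lexicographically. If $d=0$, then $G$ is semistable, and $\mathfrak b$ is trivial near $G$.

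Let $d>0$. We have $\Ext^1(G_-,G_+)=\Hom(G_+,G_-)^\vee=0$, so $G=G_+\oplus G_-$. Let $S$ be a smooth versal family of pairs $(G'_+,G'_-)$ through $(G_+,G_-)$, small enough that the slope conditions persist. The spaces $\Ext^1(G'_+,G'_-)$ form a vector bundle $V\to S$ of rank $rd$. The universal extension gives a map $V\to\mathcal C$. It is smooth near the point $G$ of the zero section. By scaling, it is smooth everywhere after shrinking $S$.

Let $0\to G'_-\to G'\to G'_+\to0$ be a nonsplit extension, and let $P$ be the positive part of $G'$. Then $\deg P\leq d$. If equality holds, $P$ surjects onto $G'_+$ with nonzero torsion free kernel, so $\operatorname{rk}(G'/P)<\operatorname{rk}G_-$. By induction, the pair is log canonical on $V$ away from the zero section.

We have $H^1(G'_+\otimes\eta)=0$ and $h^0(G'_+\otimes\eta)=d$. So $H^\bullet(G'\otimes\eta)$ is given by a square matrix in which $d$ columns are linear in the extension class and the others do not depend on it. Hence $\mathfrak b$ is generated by functions homogeneous of degree $d$ on the fibres of $V$.

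Blow up the zero section, with exceptional divisor $\Sigma=\mathbb P(V)$. The result is a line bundle over $\mathbb P(V)$. On it $\mathfrak b=\mo(-d\Sigma)\mathfrak b'$, where $\mathfrak b'$ is pulled back from $\mathbb P(V)$ and $(\mathbb P(V),\mathfrak b'^r)$ is log canonical. The coefficient of $\Sigma$ in the crepant pull-back is $rd-(rd-1)=1$. So the pair is log canonical.
\end{proof}

\begin{prop}\label{extend}
Suppose that $L.D=1$ and $n\geq r$, and let $p\in D$ be general. Then $x_p^k:N^n\to N^{n+k}$ is injective for every $k\geq1$.
\end{prop}
\begin{proof}
After increasing $k$, we may assume that $m=n+k$ is prime to $r$. Choose $f\in H^0(L)$ with $f(p)\neq0$. Its restriction spans $H^0(L|_D)$. Given $s\in A^n$, we shall find $s'\in A^m$ with
\begin{equation}\label{goal}
\partial^ks'|_{D^k}=s\otimes(f|_D)^{\otimes k}.
\end{equation}
Then $\partial_p^k$ is surjective, which proves the proposition.

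\emph{Step 1: a log canonical pair.} The space $M=M(c^r_m)$ is a smooth projective variety of stable sheaves, and it has a universal family $\mathcal E$. The map $M\times\Pic^0D\to\mathcal C$ sending $(E,\eta)$ to $E|_D\otimes\eta$ is smooth. Indeed the cokernel of $\Ext^1(E,E)\to\Ext^1_D(E|_D,E|_D)$ is $\Ext^2(E,E\otimes K)$. The trace identifies this with $H^2(K)$, and $H^1(\mo_D)$ maps onto it. The ideal $\mathfrak b$ is invariant under $\Pic^0D$, so $(M,\mathfrak b^r)$ is log canonical by Lemma \ref{lc}.

On $M$, the ideal $\mathfrak b$ is the base ideal of the linear system spanned by the sections $\theta_\eta$ of the determinant line bundle $\lambda_D$ of the class $[\mo_D]$. Let $\mathrm{pr}:X\times M\to M$ be the projection. By Grothendieck--Riemann--Roch,
\[-K_M\sim_{\mathbb Q}r\,\mathrm{pr}_*(\mathrm{ch}_2(\mathcal E).K)\sim_{\mathbb Q}r\lambda_D.\]
Let $\Delta$ be one half of the sum of $2r$ general members of this linear system. Then $(M,\Delta)$ is log canonical and $K_M+\Delta\sim_{\mathbb Q}0$.

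Let $\gamma:M\to Y$ be the Stein factorization of the map to the Uhlenbeck space. It is birational by Lemma \ref{stack}. Hence $(Y,\gamma_*\Delta)$ is log canonical, $K_Y+\gamma_*\Delta\sim_{\mathbb Q}0$, and $\gamma$ is crepant for these pairs. By Lemma \ref{uhl}(1), $\lu$ is trivialized near each fibre of $\gamma$ by some $\theta_{F_2}/\theta_{F_1}$. So $\lu$ descends to an ample line bundle $\mathcal L$ on $Y$.

\emph{Step 2: the centre.} Let $Z\subset M$ be the closure of the set of kernels of surjections
\[E'\to\mo_{q_1}\oplus\cdots\oplus\mo_{q_k},\]
where $E'\in\mm_n$ is a $\mu$-stable bundle and the points $q_i\in D$ are distinct. Such $E'$ are dense in $\mm_n$ by Lemma \ref{stack}. The variety $Z$ has codimension $2rk-rk=rk$. For a general $E\in Z$ the torsion of $E|_D$ has length $k$, so every $\theta_\eta$ vanishes to order at least $k$ along $Z$. Hence $\operatorname{mult}_Z\Delta\geq rk$, and $Z$ is a log canonical centre of $(M,\Delta)$. Therefore $W=\gamma(Z)$ is a log canonical centre of $(Y,\gamma_*\Delta)$.

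\emph{Step 3: a section on $W$.} Consider chains of torsion free sheaves
\[E=E_0\subset E_1\subset\cdots\subset E_k=E',\qquad E\in M,\quad E_i/E_{i-1}\simeq\mo_{q_i}.\]
They form a projective scheme, since $E_i$ is given by a point of $\mathbb P(\mathcal Ext^1(E_{i-1},\mo_X))$. Every $E'$ which occurs lies in $\mm_n$. Let $Z'$ be the closure of the set of chains coming from Step 2. It is a projective variety mapping onto $W$. The formula
\[s''=s(E')f(q_1)\cdots f(q_k)\]
defines a section of the pull-back of $\mathcal L$ to $Z'$. We claim that $s''$ is constant on the fibres of $Z'\to W$.

Fix a fibre. The data $E_\circ$ and $z=z(E)$ are constant on it. Choose $F_1,F_2$ for them as in Lemma \ref{uhl}(1). For a chain in this fibre we have $E'_\circ=E_\circ$, and we write $z(E')=z-\sum q_i=p_1+\cdots+p_j$. The regular function $s\theta_{F_1}/\theta_{F_2}$ takes the same value at $E'$ and at its degeneration $\gr E'$. The latter is obtained from $E_\circ$ by successive modifications at $p_1,\ldots,p_j$. Let $s_\circ\in S^jH^0(L)$ be the value of $\partial^js$ at $E_\circ$. Applying (\ref{hecke}) to $F_1$ and $F_2$ gives
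\[s''\,\frac{\theta_{F_1}(E)}{\theta_{F_2}(E)}
=s_\circ(p_1,\ldots,p_j)\prod_{i=1}^kf(q_i)\cdot\frac{\theta_{F_1}(E_\circ)}{\theta_{F_2}(E_\circ)}\prod_{x\in z}\frac{f_{F_1}(x)}{f_{F_2}(x)}.\]
The last two factors depend only on the fibre. Two decompositions $z=\sum p_a+\sum q_i$ with all $q_i\in D$ differ by exchanges of points of $D$. Since $h^0(L|_D)=1$, the restriction of $s_\circ$ to $D$ in any one variable is a multiple of $f$. So these exchanges do not change $s_\circ(p_1,\ldots,p_j)\prod f(q_i)$. This proves the claim.

Since $W$ is seminormal, $s''$ descends to a section of $\mathcal L$ on $W$. By the theorem of Ambro and Fujino it extends to $Y$. By Lemma \ref{uhl}(2) the extension is an element $s'\in A^m$. It satisfies (\ref{goal}) on a dense subset of $\mm_n\times D^k$, and hence everywhere.
\end{proof}

\section{Strange duality for arbitrary genus.}
\begin{lemma}\label{ample}
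If $L.D\geq2$ and $p\in D$ is very general, then $(\tilde X,\tilde L)$ is admissible. The strict transform $\tilde D$ is a smooth anticanonical curve, and $\tilde L.\tilde D=L.D-1$.
\end{lemma}
\begin{proof}
The system $\ls$ has no base point on $D$. So some integral member meets $D$ transversally at $p$, and $|\tilde L|$ has an integral member of genus $g_L$. Also $\tilde L^2=L^2-1>0$. It remains to exclude an integral curve $\Gamma$ with $\tilde L.\Gamma=0$.

Such a curve has negative square and differs from $R$ and $\tilde D$. By adjunction it is a $(-1)$-curve or a $(-2)$-curve. Write $\Gamma=\rho^*\Gamma_0-aR$, so that $a=L.\Gamma_0\geq1$. A $(-2)$-curve is disjoint from $\tilde D$, which gives $\mo_D(\Gamma_0)\simeq\mo_D(ap)$. This holds for only countably many $p$. For a $(-1)$-curve we have $\Gamma_0^2=a^2-1$, and the Hodge index theorem gives $a^2\geq2(a^2-1)$. So $a=1$, and $\Gamma_0$ is a fibre of a ruling with $L.\Gamma_0=1$. An integral member of $\ls$ is then a section of the ruling, contrary to $g_L\geq1$.
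\end{proof}

\begin{prop}\label{anti}
Let $(X,L)$ be admissible, with a smooth curve $D\in|-K|$. Then $SD:N^n\to B^n$ is injective for all $n\geq0$. It is bijective if $L.D\geq2$ and the non-integral curves not containing $D$ have codimension at least two in $\ls$.
\end{prop}
\begin{proof}
We prove injectivity by induction on $L.D$. Let $L.D=1$. For $n\geq r$, combine Corollary \ref{torsion}(1) with Proposition \ref{extend}. For $n<r$, the embedding in Lemma \ref{uhl}(3) takes $\theta_F$ to a nonzero multiple of $\theta_F$ whenever $H^0(F)=0$. So the $\theta_F$ span $A^n$, by induction on $r$.

Let $L.D\geq2$, and take $p$ as in Lemma \ref{ample}. The induction hypothesis and Proposition \ref{blow} show that
\begin{equation}\label{kernel}
\ker\partial_p\text{ is spanned by sections }\theta_F\text{ with }F\in M^{IC}\text{ and }f_F(p)=0.
\end{equation}
Now use induction on $n$. For $s\in A^n$ write $\partial_ps=\sum a_i\theta_{F_i}$, with the $F_i$ general. By (\ref{linear}), the section $s-\sum a_if_{F_i}(p)^{-1}\theta_{F_i}$ lies in $\ker\partial_p$. So the $\theta_F$ span $A^n$, and $SD$ is injective.

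For surjectivity, let $t\in B^n$. By Corollary \ref{torsion}(2) we have $x_p^kt=SD(\xi)$ for some $k$ and some $\xi\in N^{n+k}$. Choose $k$ minimal and suppose $k>0$. Then $\xi(\theta_F)=0$ whenever $f_F(p)=0$. By (\ref{kernel}), $\xi$ vanishes on $\ker\partial_p$, so $\xi=x_p\xi'$ for some $\xi'$. As $M^{IC}$ is integral, $x_p^{k-1}t=SD(\xi')$. This contradicts minimality, so $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}]
Case (a) follows from Proposition \ref{anti} and Lemma \ref{uhl}(2).

In case (b) we may assume that the coordinates of the points are algebraically independent over $\mathbb Q$. After an isomorphism of ground fields, $X$ is then the geometric generic fibre of a family of blow-ups over $\mathbb C[[\tau]]$, whose special fibre $X_0$ is the blow-up at very general points of a smooth cubic. Let $D\subset X_0$ be the strict transform of the cubic. We identify $\Pic X$ with $\Pic X_0$.

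The map $\Pic X_0\to\Pic D$ is injective, so every integral curve $\Gamma\neq D$ on $X_0$ has $D.\Gamma>0$. It follows that $\mo(\Gamma)$ has no higher cohomology. So its class is effective on $X$, and $L.\Gamma>0$. Since $L.D>0$ and $L^2>0$, the class $L$ is ample on $X_0$. Restricting to $D$ shows that $\dim\ls=l$ on $X_0$ too.

Let $\Gamma_1+\cdots+\Gamma_m\in\ls$ be a curve on $X_0$, with $m\geq2$ and each $\Gamma_i\neq D$ integral. The classes $\Gamma_i$ and $L-\Gamma_i$ are effective on $X$. So $(\ha'_2)$ and Riemann--Roch give $\Gamma_i.(L-\Gamma_i)\geq2$. Hence on $X_0$
\[\sum_i\dim|\Gamma_i|=l-\frac12\sum_i\Gamma_i.(L-\Gamma_i)\leq l-2.\]
Thus $(X_0,L)$ is admissible and satisfies the codimension condition of Proposition \ref{anti}. So $SD$ is injective on $X_0$, and bijective if $L.K\leq-2$.

The relative versions of $\mm_n$ and $M^{IC}$ are smooth over $\mathbb C[[\tau]]$, with integral fibres. In any finite-dimensional space of sections on the generic fibre, those regular along the special fibre form a lattice, and its reduction modulo $\tau$ injects into the sections on the special fibre. So $\dim A^n$ and $\dim B^n$ on $X$ are at most their values on $X_0$.

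On the other hand, the rank of $SD$ is the largest size of a nonsingular matrix $(\theta(E_i,F_j))$. By smoothness, sheaves $E_i$ and $F_j$ on $X_0$ lift to $X$. So the rank on $X$ is at least the rank on $X_0$. Injectivity and bijectivity therefore pass from $X_0$ to $X$.
\end{proof}

\section{Genus one and genus two cases.}
Write $\mathbb F_e$ for the Hirzebruch surface of index $e$.

\begin{lemma}\label{class}
Let $L$ satisfy $(\ha'_1)$ and $(\ha'_2)$, with $g_L=1$ or $2$, and suppose $X\neq\mathbb F_2$. Then $(X,L)$ is obtained by successive blow-ups, as in Section 3, from one of the pairs
\[(\mathbb P^2,-K),\quad(\mathbb F_0,-K),\quad(\mathbb F_0,\Gamma-K),\quad(\mathbb F_1,\Gamma-K),\]
where $\Gamma$ is the class of a fibre. All pairs in the chain satisfy $(\ha'_1)$ and $(\ha'_2)$.
\end{lemma}
\begin{proof}
We have $h^0(K+L)=g_L$ and $(K+L).L=2g_L-2$. If $g_L=1$, then $L=-K$ and $X$ is a del Pezzo surface.

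Let $g_L=2$, so that $L^2\geq3$ and $l=L^2-1$. A moving curve of $L$-degree one would have square zero. Its pencil would map an integral member of $\ls$ isomorphically onto $\mathbb P^1$, which is impossible. So a general member $\Gamma$ of the pencil $|K+L|$ is integral. The Hodge index theorem gives $\Gamma^2\leq1$. If $\Gamma^2=1$, then $\dim|-K|\geq K^2=L^2-3$, and the decomposition $L=\Gamma+(-K)$ violates $(\ha'_2)$.

Hence $\Gamma^2=0$ and $K.\Gamma=-2$. So $|\Gamma|$ is a ruling, and its singular fibres are pairs of $(-1)$-curves of $L$-degree one. Contracting one curve of each pair gives $(\mathbb F_e,\Gamma-K)$, and ampleness forces $e\leq2$. Changing the choice in one fibre changes $e$ by one. So we can reach $e\leq1$ unless $X=\mathbb F_2$.

Finally, $(\ha'_2)$ passes from $\tilde L$ to $L$, since a divisor of non-integral curves in $\ls$ would meet the hyperplane $|\tilde L|$ in codimension at most one.
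\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Write the numerator of $\sum_ny^r_{n,g_L}t^n$ as $\sum_it^{a_i}$. Suppose first that $X\neq\mathbb F_2$. We prove the following two statements along the chain of Lemma \ref{class}:
\begin{enumerate}
\item[(1)] $\pi_*\Theta^r\simeq\bigoplus_i\mo(-a_i)$ on $\ls^{IC}$;
\item[(2)] $SD:N^n\to B^n$ is an isomorphism for all $n\geq0$.
\end{enumerate}
By $(\ha'_2)$, statement (1) gives $\dim B^n=y^r_{n,g_L}$. For the four initial pairs, (1) is proved in \cite[Theorems 4.4.1 and 4.5.2]{Y2}, and (2) is Proposition \ref{anti}.

Assume both statements for $(X,L)$, and let $(\tilde X,\tilde L)$ be the next pair, obtained by blowing up $p$. The bundle $\Theta$ is $\pi$-ample, and the canonical class of $M^{IC}$ is numerically trivial on the fibres of $\pi$ \cite[Lemma 4.11]{Y1}. So $R^1\pi_*\Theta^r=0$ on $\ls^{IC}$, by relative Kodaira vanishing. Hence $\tilde\pi_*\tilde\Theta^r$ is the restriction of $\pi_*\Theta^r$ to $|\tilde L|^{IC}$. This gives (1) for $(\tilde X,\tilde L)$, and it shows that
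\[\tilde B^n=B^n/x_pB^{n-1}.\]
By Proposition \ref{blow} we have $\tilde N^n=N^n/x_pN^{n-1}$, and the duality map on $\tilde X$ is induced by the one on $X$. This gives (2).

Finally let $X=\mathbb F_2$. Then $L=\Gamma-K$, and (2) follows from Proposition \ref{anti}. In particular $x_p$ is injective on $N^{n-1}$ for general $p$. The blow-up of such a point satisfies $(\ha'_1)$ and $(\ha'_2)$, so it is covered by the previous case. By Proposition \ref{blow},
\[\dim B^n-\dim B^{n-1}=\dim A^n-\dim A^{n-1}=\dim\tilde A^n=y^r_{n,2}-y^r_{n-1,2}.\]
Summing over $n$ completes the proof.
\end{proof}

\end{document}
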